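# Exact large-$N$ law for the adiabatic loading of SU($N$) Hubbard chains at arbitrary repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that SU($N$) fermions loaded adiabatically into one-dimensional optical lattices end up colder when $N$ is larger. We determine the exact asymptotic form of this effect for every repulsion $U>0$, in the metal as well as in the Mott insulator. At temperatures of order $N^{-2}$, we prove that the grand potential is the ground-state energy of spinless bosons plus the free energy of an ideal Fermi gas. The interaction enters the second term through a single stiffness $J$, for which we give a variational formula. At fixed entropy the final temperature therefore falls as $J/N^2$ times an explicit function. We also obtain the loading curve in a trap and the limiting flavor correlations.

---

Collisions between fermionic alkaline earth atoms are insensitive to the nuclear spin. In an optical lattice these atoms are therefore described by a Hubbard model with SU($N$) symmetry and $N$ up to ten [1,2]. The lattice is ramped up almost adiabatically, so access to magnetism depends on the temperature that corresponds to a given entropy.

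Hazzard *et al.* found from a high-temperature expansion that this temperature drops with $N$ [3]. Bonnes *et al.* reached the superexchange regime in trapped chains by quantum Monte Carlo, at $U/t=8$ and $N\le10$ [4]. The cooling has since been observed [5] and computed in two dimensions [6]. Analytic results at low temperature rest on integrability, which the SU($N$) Hubbard chain lacks for $N>2$. For its Heisenberg limit, the ground-state energy [7] and the term of the entropy linear in $T$ [8,9] are known. For the continuum gas, the ground-state energy tends to that of spinless bosons as $N\to\infty$ [10], and the low-temperature thermodynamics has been derived from the Bethe ansatz [11]. Two questions remain for the Hubbard chain itself: (i) by what law does the final temperature decrease, and (ii) which correlations does the loaded gas have?

Here we answer both questions as $N\to\infty$, for any $U>0$ and any fixed entropy per atom. We assume neither integrability nor a Luttinger liquid description.

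The Hamiltonian of an open chain of $L$ sites is

$$
H=-t\sum_{x,\alpha}\big(f^\dagger_{\alpha,x}f_{\alpha,x+1}+{\rm H.c.}\big)+\sum_x v(\eta_x),\qquad v(m)=\tfrac U2m(m-1)-\mu m, \tag{1}
$$

where $\eta_x$ counts the atoms on site $x$. Let $\Omega_N(\mu,T)$ be the grand potential per site for $L\to\infty$. Let $H_B$ be the same Hamiltonian for spinless bosons, and $e_B(\mu)$ its ground-state energy per site. This function is concave, so the density $\rho=-e_B'(\mu)$ exists for all but countably many $\mu$. It is positive for $\mu>-2t$.

The result has two ingredients. The first is the ideal Fermi gas. With $s_2(p)=-p\ln p-(1-p)\ln(1-p)$, set

$$
\varphi(\theta)=\min\Big\{\int\frac{dk}{2\pi}\,[k^2f-\theta s_2(f)]\ :\ 0\le f\le1,\ \int\frac{dk}{2\pi}f=1\Big\},\qquad \sigma=-\varphi'. \tag{2}
$$

The minimizer is the Fermi function $f_\theta=(1+z^{-1}e^{k^2/\theta})^{-1}$. One has $\varphi(0)=\pi^2/3$, and $\sigma(\theta)\simeq\theta/6$ for small $\theta$.

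The second ingredient is a stiffness of the bosons. A hop $e:\eta\to\eta'$ from $x$ to $x+1$ has amplitude $t_e=t\sqrt{\eta_x(\eta_{x+1}+1)}$. Given a probability law $\nu$ for $\eta$, assign the hop the weight $c_e=t_e\sqrt{\nu(\eta)\nu(\eta')}$, and write $\nabla$ for the change of a quantity under it. For a translation-invariant law on the infinite chain, the hops across the bond $(0,1)$ carry the measure $dc=t_e\sqrt{d\nu(\eta)\,d\nu(\eta')}$, of total mass $\kappa$. Let $\mathcal G$ be the set of such laws that minimize the energy $\mathcal E(\nu)=\nu(v)-2\kappa$.

Number the atoms from left to right, $x_i\le x_{i+1}$, and let $\bar\imath$ be the mean label of the atoms on site $x_i$. Define

$$
\rho J=\inf_{\nu\in\mathcal G}\ \inf_F\int dc\,\sum_i(\nabla y_i)^2,\qquad y_i=\bar\imath+F(\eta_{x_i+\,\cdot}), \tag{3}
$$

where $F$ is a bounded function of finitely many occupations. The number $J$ does not depend on $N$.

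**Theorem.** *Let $t,U>0$, and let $e_B$ be differentiable at $\mu>-2t$. Then $0<J<\infty$, and for every $\tau\ge0$,*

$$
\Omega_N(\mu,\tau/N^2)=e_B(\mu)+\frac{\rho J}{N^2}\,\varphi(\tau/J)+o(N^{-2}). \tag{4}
$$

By concavity in $\mu$ and $\tau$, the density tends to $\rho$ and the entropy per atom tends to $\sigma(\tau/J)$. A uniform chain loaded with entropy $s$ per atom therefore reaches $T_f\simeq J\sigma^{-1}(s)/N^2$.

For the harmonic trap, we assume adiabaticity and the local density approximation, as in Ref. [4]. At fixed atom number and $s$ we then find $N^2T_f\to\tau_f$, where

$$
s=\frac{\int d^3r\,\rho\,\sigma(\tau_f/J)}{\int d^3r\,\rho}. \tag{5}
$$

Here $\rho$ and $J$ are evaluated at the local chemical potential.

A degenerate initial gas has $s=\pi^2T_i/T_F\propto N^{1/3}T_i$. For a uniform chain, with $N$ large and then $s$ small, this gives

$$
T_f\simeq 6Js/N^2\ \propto\ N^{-5/3}\,T_i .
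$$

The count of gapless channels used to explain the effect in Ref. [4] would by itself give $N^{-2/3}$.

As a check, $F=0$ in Eq. (3) gives $\rho J\le\frac14\int dc\,m(m-1)$ with $m=\eta_0+\eta_1$. At unit filling and lowest order in $t/U$, the right side is $2t^2/U$. With this value of $J$, Eq. (4) reproduces the large-$N$ form of the Heisenberg results [7,8]. Bosons and fermions are known to share an exchange constant at strong coupling, where it sets the mass of a magnon [12]. Equation (3) gives the constant that governs the fermions at every coupling.

We now prove the theorem. Two lemmas on the bosons come first. A trial state then gives the upper bound in Eq. (4), and an entropy estimate and an energy estimate give the lower bound. Constants $C$ and $c$ are positive and independent of $N$ and $L$. The limit $L\to\infty$ precedes $N\to\infty$.

## Separation of charge and flavor

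As in the squeezed-space picture [13], the flavor wave function of $n$ ordered atoms lies in $(\mathbb C^N)^{\otimes n}$. Let $P_{ij}$ exchange two flavors, and put $h_{ij}=1+P_{ij}\ge0$ and $h_i=h_{i,i+1}$. Fermi statistics requires $h_i=0$ whenever $x_i=x_{i+1}$.

A hop preserves the numbering and acts as $t_e$ times the projection onto the new constraints. Thus $H$ is the compression of $H_B\otimes1$ to the constrained subspace. Purify any state and write its amplitude as $\sqrt{\nu(\eta)}\,\chi(\eta)$ with $\|\chi\|=1$. With $V=\sum_xv(\eta_x)$,

$$
\langle H\rangle=\Big[\nu(V)-2\sum_ec_e\Big]+\sum_ec_e\|\nabla\chi\|^2. \tag{6}
$$

The bracket is the bosonic energy of $\sqrt\nu$. By subadditivity it is at least $Le_B$.

We need three facts about $\mathcal G$.

**(A)** By Cauchy–Schwarz, passing to the marginal on an interval $\Lambda$ increases the weights of hops inside $\Lambda$. These marginal weights decrease to $c$ as $\Lambda\uparrow\mathbb Z$. Hence $\mathcal E$ is lower semicontinuous, and its minimum $e_B$ is attained. A hop does not change the ergodic component of $\eta$, so $c$ and $\mathcal E$ decompose over components. Almost every component of $\nu\in\mathcal G$ lies in $\mathcal G$ and has density $\rho$.

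**(B)** Let $\kappa_b^\Lambda$ be the marginal weight of bond $b$. The marginal of $\nu\in\mathcal G$ has energy at least $|\Lambda|e_B$, so

$$
\sum_{b\subset\Lambda}(\kappa^\Lambda_b-\kappa)\le\kappa. \tag{7}
$$

**(C)** Let $\nu^K$ be the law of the capped occupations $\min(\eta_x,K)$, and put $m(K)=\nu(\eta_0\mathbf 1_{\eta_0\ge K})$. Only hops with $\eta_0+\eta_1\ge K$ can lose weight under capping. Therefore

$$
0\le\mathcal E(\nu^K)-e_B\le-\nu\big[v(\eta_0)-v(\min(\eta_0,K))\big]+8t\,m(K/2).
$$

For large $K$ this gives $Km(2K)\le Cm(K/2)$. So $m(K)$ and $\mathcal E(\nu^K)-e_B$ decay faster than any power of $K$, uniformly for bounded $\mu$.

## Two properties of the bosons

The first lemma shows that the charge carries no entropy.

**Lemma 1.** *If $e_B$ is differentiable at $\mu$, bosonic states of energy $Le_B+o(L)$ have entropy $o(L)$.*

*Proof.* Let $\varrho$ be a bosonic Gibbs state. We combine the duplicate-variable method [14] with a loop expansion of the type in Ref. [15].

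Two copies of the chain form a two-component gas with on-site energy $v(n_1+n_2)-Un_1n_2$. Use the copy basis $e_+=(e_1+e_2)/\sqrt2$, $e_-=i(e_1-e_2)/\sqrt2$. Then $n_1n_2$ is the sum, over pairs of atoms on the site, of $\frac12|\omega\rangle\langle\omega|$ with $\omega=e_+\otimes e_++e_-\otimes e_-$.

Expand in this term and in the hopping. All weights are positive, and the copy indices are contracted along closed loops. Suppose a matrix $A$ acts on the copy index of every atom at imaginary time zero. Each loop then contributes the normalized trace of a product, with one $A$ for each upward crossing and one $A^{\mathsf T}$ for each downward crossing.

Let loop $\ell$ have $k_\ell$ crossings and winding number $w_\ell$, so that $w_\ell\equiv k_\ell$ mod 2. Rotations $A$ are generated by the difference of the two particle numbers. They give

$$
2\,{\rm Var}(n)=\mathbb E\sum_\ell w_\ell^2\ \ge\ \mathbb E\,\#\{\ell:k_\ell\text{ odd}\}.
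$$

Next take $A={\rm diag}(1,-e^{-\delta})=b\,{\rm SWAP}+1-b$, with $b=(1+e^{-\delta})/2$ and $0<\delta\le1$. Its expectation is ${\rm Tr}\,\mathcal L(\varrho)^2$, where $\mathcal L$ is the loss channel of transmissivity $b$. Since $\mathcal L(1)=b^{-L}$,

$$
\mathbb E\prod_\ell\tfrac12\big[1+(-e^{-\delta})^{k_\ell}\big]\le\|\varrho\|\,b^{-L}.
$$

Even loops contribute at least $e^{-\delta k_\ell/2}$ and odd loops at least $\delta/4$. Jensen's inequality yields

$$
-\ln\|\varrho\|\le\delta\big(\langle n\rangle+L/2\big)+2\,{\rm Var}(n)\ln(4/\delta). \tag{8}
$$

Since ${\rm Var}(n)=T\partial_\mu\langle n\rangle$, some $\mu'\in[\mu,\mu+T]$ has ${\rm Var}(n)=\langle n\rangle_{\mu+T}-\langle n\rangle_\mu$. By differentiability of $e_B$, this is $o(L)$ as $L\to\infty$ and then $T\to0$.

The states in the lemma have density $\rho+o(1)$. The Gibbs variational principle at $(\mu',T)$ bounds their entropy per site by

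$$
\frac{e_B(\mu)-\rho(\mu'-\mu)-e_B(\mu')+o(1)}{T}-\frac{\ln\|\varrho\|}{L}.
$$

Let $L\to\infty$, then $T\to0$, then $\delta\to0$. ∎

The second lemma gives an exchange cost that is uniform in $N$.

**Lemma 2.** *For $\mu>-2t$ and all $N,L$, we have $H-Le_B\ge c_0\sum_ih_i$ as quadratic forms. For bounded $\mu$, $c_0\ge c(\mu+2t)^8$.*

*Proof.* Coherent states give $-e_B\ge(\mu+2t)^2/2U$. Fix $\Pi$ slightly above $-e_B$. Restrict $H_B+\Pi L$ to configurations with $x_i<x_{i+1}$ for all $i$ in a set $I$. Let $E_k$ be the lowest energy over all $L$, $n$ and $|I|=k$. It is attained by a normalized $\Phi\ge0$, and $E_0\ge0$.

Suppose $\eta\mapsto\tilde\eta$ maps a set $S$ of configurations injectively into those of another such problem. Put $\tilde\Phi(\tilde\eta)=\Phi(\eta)$. The eigenvalue equation gives

$$
\langle\tilde\Phi,(H_B+\Pi\tilde L-E_k)\tilde\Phi\rangle\le\sum_S\Phi^2\big[V(\tilde\eta)-V(\eta)+\Pi(\tilde L-L)\big]+{\sum}'t_e\Phi(\eta)\Phi(\eta'). \tag{9}
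$$

The primed sum runs over hops, in either direction, that start in $S$ and are not mapped to hops of equal amplitude. The left side is nonnegative if $k$ is unchanged. We use Eq. (9) three times.

*Removing atoms.* Let $M=\max_{j,a}\langle\eta^2_{x_j+a}\rangle$. Remove all but one atom from site $x_j+a$. Do so separately for each position of that site, each occupation of at least two, and each number of constraints to its left, and add the inequalities. Only hops that touch this site or move atom $j$ enter the primed sum. Their amplitudes are at most $t$ times the occupation of the bond. Hence $UM/2\le C(1+\sqrt M)$, so $M\le C$.

*Removing a site.* Fix $i\in I$, and let $p$ be the probability that $x_{i+1}-x_i=1$. Where this distance is at least two, delete an empty site between the two atoms. Only hops that reduce the distance to one enter the primed sum. Thus $\Pi(1-p)\le C\sqrt p$, so $p\ge c\Pi^2$.

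*Releasing a constraint.* Where the distance is one, move atom $i$ to the right, and drop $i$ from $I$. Equation (9) bounds the excess energy of this $\tilde\Phi$ by $C$. It is orthogonal to $\Phi$, and $\langle\Phi,H_B\tilde\Phi\rangle\le-tp$. Optimizing over $\Phi+\epsilon\tilde\Phi$ gives $E_{k-1}\le E_k-cp^2$.

It follows that $E_k\ge c\Pi^4k$. Now let $\Pi\downarrow-e_B$, and decompose a fermionic state into joint eigenspaces of the $h_i$ with $i$ even. These operators commute with $H_B\otimes1$. A component with $h_i=2$ vanishes where $x_i=x_{i+1}$, so the bound on $E_k$ applies to it. Repeat for odd $i$ and average. ∎

## Upper bound

The trial state is a Gutzwiller-projected thermal Fermi sea, with atom $i$ placed at the coordinate $y_i$ of Eq. (3).

Let $g(k)$ be smooth, even and comparable to $(1+k^2)^{-3}$, with $f=g/(1+g)$ normalized as in Eq. (2). Such functions approximate the minimum in Eq. (2). Put $\varepsilon_f=\int k^2f\,dk/2\pi$ and $K=\lfloor N^{1/4}\rfloor$. Call $y\in\mathbb R^n$ admissible if $|y_i-i|\le K$ for all $i$.

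**Lemma 3.** *There are purified flavor states $\chi(y)$, antisymmetric in $i,j$ whenever $y_i=y_j$, with the following properties, uniformly for admissible $y,y'$.*

1. *$\|\chi(y)-\chi(y')\|\le CN^{-1}\sum_i|y_i-y_i'|$.*
2. *The entropy is at least $n\int s_2(f)\,dk/2\pi-o(n)$.*
3. *For each $y$, all but $o(n)$ labels $a$ have this property: if $y'$ differs from $y$ only at labels within a fixed distance of $a$, then $\|\chi(y)-\chi(y')\|^2\le N^{-2}(\varepsilon_f+o(1))\sum_i(y_i-y_i')^2$.*

*Proof.* Take ancilla fermions $a_\alpha$ on a ring of length $n$, with scaled momenta $k\in(2\pi N/n)\mathbb Z$. Put $u_y(k)=\sqrt{g(k)/n}\,e^{-iky/N}$ and

$$
\Theta(y)=\sum_{\alpha_1\dots\alpha_n}|\alpha_1\dots\alpha_n\rangle\otimes a^\dagger_{\alpha_1}(u_{y_1})\cdots a^\dagger_{\alpha_n}(u_{y_n})|0\rangle .
$$

Let $Z=\|\Theta\|^2$ and $\chi=\Theta/\sqrt Z$.

*Property 1.* The number $Z$ is a sum, over assignments of flavors, of products of Gram determinants. Adding $y_i$ to a flavor multiplies its determinant by the squared distance of $u_{y_i}$ from the span of the vectors already there.

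At least $N/2$ flavors have no point within $N/8$ of $y_i$. For these, the squared distance is at least $c/N$. To see this, take a smooth $\phi$ supported in $[-\frac18,\frac18]$ with $\phi(0)=1$. The vector $N\hat\phi(k)e^{-iky_i/N}/\sqrt{ng(k)}$ has squared norm at most $CN$, overlap one with $u_{y_i}$, and overlap zero with the other vectors.

Hence deleting a point increases $Z$ by at most a constant factor. The operator $\sum_\alpha|\alpha\rangle a^\dagger_\alpha(\partial_y^ju_y)$ has norm at most $CN^{-j}$ for $j\le2$. This proves property 1, and also $\ln Z(y)=\ln Z(1,\dots,n)+O(nK/N)$.

*Normalization.* We use Gurvits' inequality [16]. If a homogeneous polynomial $p$ of degree $n$ in $n$ variables has nonnegative coefficients and no zeros with all ${\rm Re}\,z_i>0$, then its coefficient of $z_1\cdots z_n$ is at least $(n!/n^n)\inf_{z>0}p(z)/\prod z_i$.

Apply it to the degree-$n$ part of $\det(1+\sum_iz_i|u_i\rangle\langle u_i|)^N$, whose coefficient is $Z(1,\dots,n)$. The condition on zeros holds for $\det(z_0+\sum_i z_i|u_i\rangle\langle u_i|)^N$ on the span of the $u_i$, and it survives differentiation at $z_0=0$ [16]. By cyclic symmetry and convexity in $\ln z$, the infimum is at $z_i=1$. There $p$ is a canonical free-fermion partition function, whose weights are $g$ folded into $|k|\le\pi N$. Equivalence of ensembles gives

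$$
Z(y)\ge e^{-n-o(n)}\det(1+g)^N .
$$

*Property 2.* Let $\Gamma$ denote second quantization and put $g'=g\,(1+k^2/N)$. View $\Theta$ as a map from flavor space to the ancilla. Then

$$
\Theta\Theta^\dagger\le\|\Theta^\dagger\Gamma(1/g')\Theta\|\,\Gamma(g').
$$

The norm is at most the permanent of $\langle u_{y_i},u_{y_j}/g'\rangle$. This matrix is the periodization of $e^{-|y_i-y_j|/\sqrt N}/2\sqrt N$, so its entries are $O(N^{-1/2})$ and its row sums are $1+o(1)$.

Brégman's inequality [17] bounds the permanent of a 0–1 matrix with $r$ ones per row by $(r!)^{n/r}$. By linearity in each row, the bound extends to entries in $[0,1]$ and row sums at most $r$. After rescaling, our permanent is at most $e^{-n+o(n)}$. The ancilla state thus satisfies

$$
\varrho_y\le e^{o(n)}\varrho',\qquad \varrho'=\Gamma(g')/\det(1+g')^N. \tag{10}
$$

Compare Rényi entropies of order $p>1$ and let $p\downarrow1$. This proves property 2.

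*Property 3.* Put $u=u_a$, $u'=N\partial_au_a$, and

$$
X=\sum_\alpha a_\alpha(u)a^\dagger_\alpha(u),\quad X'=\sum_\alpha a_\alpha(u')a^\dagger_\alpha(u'),\quad B=\sum_\alpha a_\alpha(u)a^\dagger_\alpha(u').
$$

These operators are bounded and commute up to $O(1/N)$. Their means in $\varrho'$ tend to $1$, $\varepsilon_f$ and $0$.

We claim that in $\varrho_y$ they concentrate at these values for most $a$. By polarization it suffices to treat the occupation $\hat n$ of one mode, summed over flavors. Approximate the mode by one supported on a length $MN$. Its $n/MN$ disjoint translates have commuting occupations $\hat n_j$. For $0<\lambda\le1$ and any choice of signs,

$$
\ln\big\langle e^{\lambda\sum_j\pm(\hat n_j-\langle\hat n_j\rangle_{\varrho'})}\big\rangle_{\varrho'}\le\lambda^2n/M .
$$

Sum over the signs, and use Eq. (10) and Jensen's inequality. In $\varrho_y$, the average of $|\hat n_j-\langle\hat n_j\rangle_{\varrho'}|/N$ is then at most $\lambda+o(1)$. Averaging over shifts proves the claim.

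Fix such an $a$ and a set of $m\ge3$ nearby labels that contains all the changed ones. Normalize $\|\Theta\|=1$. Let $\langle\cdot\rangle_0$ be the expectation in the vector with these $m$ points deleted, whose norm is bounded. Up to $o(1)$,

$$
1=\langle X^m\rangle_0,\qquad N^2\|\partial_i\Theta\|^2=\langle X^{m-1}X'\rangle_0,\qquad N^2\langle\partial_i\Theta,\partial_j\Theta\rangle=\langle X^{m-2}B^\dagger B\rangle_0\quad(i\ne j).
$$

Concentration means $\langle X^mO^\dagger O\rangle_0=o(1)$ for $O=X-1$, $X'-\varepsilon_f$ and $B$. Since $X^l\le\delta+C_\delta X^m$, the same holds with any power $l\ge1$ in place of $m$. The Gram matrix of the derivatives is therefore $N^{-2}(\varepsilon_f\delta_{ij}+o(1))$. Integrating along the segment from $y$ to $y'$ gives property 3. ∎

Now choose $\nu$ and $F$ nearly optimal in Eq. (3). In Eq. (6), use the marginal of $\nu^K$ on the chain and $\chi(\eta)=\chi(y(\eta))$, mixing the sectors of different $n$. Atoms on one site have equal $y_i$, so the Fermi constraints hold.

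By (A) and (C), the bracket in Eq. (6) is $L[e_B+o(N^{-2})]$. Apply property 3 to the remaining sum. Exceptional labels and large local occupations contribute negligibly, by property 1, the moments in (C) and $c_e\le t_e[\nu(\eta)+\nu(\eta')]/2$. By (A), the sum is at most $LN^{-2}[\varepsilon_f\int dc\sum_i(\nabla y_i)^2+o(1)]$.

The entropy equals that of the ancilla, which is bounded below by concavity and property 2. Optimizing over $f$ proves "$\le$" in Eq. (4). Property 1 alone, with $F=0$, gives $\Omega_N\le e_B+C/N^2$ uniformly for bounded $\mu$.

## Entropy of the flavor chain

Let $\bar h(r)$ be the average of $\langle h_{i,i+r}\rangle$ over $i$. Writing a transposition as a product of adjacent ones gives, up to end effects,

$$
\bar h(r)\le4r^2\bar h(1),\qquad\big|\bar h(r+1)^{1/2}-\bar h(r)^{1/2}\big|\le2\bar h(1)^{1/2}. \tag{11}
$$

For a group of $m$ atoms, let $\hat k$ count the boxes outside the first column of its Young diagram. The sum of all transpositions equals the sum of the contents of the diagram, so

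$$
\sum_{i<j}h_{ij}\ge m\hat k/2. \tag{12}
$$

For $m=2N$ we have $\hat k\ge N$, and hence $\bar h(1)\ge c/N^2$ in every state. Lemma 2 and the upper bound at $\tau=0$ then give $J\ge c\,c_0>0$.

**Lemma 4.** *An SU($N$)-invariant flavor state has entropy per atom $s\le C+\ln_+(N\bar h(1)^{1/2})$. Suppose further that $\bar h(1)\le C/N^2$ and that $\limsup\bar h(\lfloor xN\rfloor)\le\varepsilon x^2$ for all $x>0$. Then $\varepsilon-\theta\limsup s\ge\varphi(\theta)$ for all $\theta\ge0$.*

*Proof.* By subadditivity and concavity, we may work with the state of a segment, averaged over its position.

*Short segments.* Split $m=m_1+m_2$ atoms into two groups. Suppose that all $\langle h_{ij}\rangle\le\xi^2\le1/4$, and put $k=\lfloor\xi m\rfloor$. By Eq. (12), the event $\hat k\le k$ has probability at least $1-\xi$.

Its projector is at most $\sum_{|S|=m-k}Q_S$, where $Q_S$ antisymmetrizes the set $S$. Indeed, on a diagram $\lambda$ with $\hat k\le k$, this sum equals $\binom mk$ times the ratio of the numbers of standard tableaux of shapes $\lambda/1^{m-k}$ and $\lambda$. This is at least one.

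In the product of the two marginals, SU($N$) invariance gives $\langle Q_S\rangle\le l_1!\,l_2!/(l_1+l_2)!$, where $S$ has $l_1$ and $l_2$ atoms in the two groups. Summing over $S$, the event has probability at most $2^k\binom mk/\binom m{m_1}$ in that state. By monotonicity of relative entropy, the mutual information of the groups is at least $\ln\binom m{m_1}-Cm\sqrt\xi$.

Halve a segment of $b$ atoms repeatedly. By Eq. (11) the errors form a geometric series. For $b\,\bar h(1)^{1/2}\le c$ we obtain

$$
S_b\le\ln(N^b/b!)+Cb\,\big(b\,\bar h(1)^{1/2}\big)^{1/2}. \tag{13}
$$

The largest allowed $b$ gives the first claim. If no $b$ is allowed, $s\le\ln N$ suffices.

*Reduction to one orbital per block.* Fix a large even $q$, and take $q^3$ consecutive blocks of $b=\lfloor N/q^2\rfloor$ atoms. Each block has $\langle\hat k\rangle\le Cb/q^4$.

In each block, measure the diagram. Reset the multiplicity space to a vector antisymmetric in the first $b-\hat k$ atoms, and discard the others. What remains is an invariant state of one fermionic orbital with $N$ flavors. Its entropy is at least $\langle\ln\binom N{b-\hat k}\rangle\ge\ln(N^b/b!)-Cb/q^2$.

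Local operations cannot increase $\sum_AS_A-S$, where $A$ labels the blocks. By Eq. (13), the entropy of the whole segment therefore drops by at most $CN$.

The measurement and the reset leave $\sum_{i\in A,j\in A'}P_{ij}$ unchanged. Discarding alters its mean by $O(b^2/q^4)$. For the retained atoms this sum equals $-|\sum_\alpha f^\dagger_{\alpha A}f_{\alpha A'}|^2+O(N)$, as in the Affleck–Marston model [18].

The new Fock space is an $N$-fold tensor power, with one factor per flavor. Symmetrizing over the factors preserves these observables and does not lower the entropy. By the quantum de Finetti theorem [19], the marginals converge along a subsequence to a mixture of identical product states.

Let $0\le\gamma\le1$ be the random one-body matrix of a factor. Write $\gamma_{AA'}=q^{-2}\langle u_A,u_{A'}\rangle$, where $\|u_A\|\le1$ because a block holds at most $b$ atoms. With $x_A=A/q^2$, subadditivity over flavors and Eq. (11) give

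$$
\limsup s\le\frac{\mathbb E\,{\rm Tr}\,s_2(\gamma)+C}{q},\qquad \mathbb E\,{\rm Tr}\,\gamma=q+O(q^{-3}),
$$
$$
1-\mathbb E|\langle u_A,u_{A'}\rangle|^2\le\varepsilon\,(|x_A-x_{A'}|+q^{-2})^2+Cq^{-4}. \tag{14}
$$

*Comparison with the Fermi gas.* Keep every $q$th vector. Choose phases so that successive overlaps are nonnegative, and let $\gamma'$ be their Gram matrix divided by $q$. For successive kept vectors $u,u'$, and the vector $w$ midway between them,

$$
\|u-u'\|^2\le2(1-|\langle u,w\rangle|^2)+2(1-|\langle u',w\rangle|^2).
$$

This holds because $|u\rangle\langle u|+|u'\rangle\langle u'|\le1+|\langle u,u'\rangle|$. Let $\Delta$ be $q^2$ times the Laplacian of the path of kept blocks, with eigenvalues $4q^2\sin^2(\pi j/2q^2)$. Equation (14) gives $\mathbb E\,{\rm Tr}\,\Delta\gamma'\le q\varepsilon+C$.

Equation (14) also shows that $q^{-2}\sum_{\rm all}|u\rangle\langle u|$ and $q^{-1}\sum_{\rm kept}|u\rangle\langle u|$ differ by $O(1)$ in mean trace norm. Pad $\gamma'$ with zeros, and let $\gamma''$ have its eigenvectors and the ordered eigenvalues of $\gamma$. Then $\mathbb E\|\gamma''-\gamma'\|_1\le C$.

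Put $\tilde\Delta=\min(\Delta,\sqrt q)$, padded with $\sqrt q$, so that $\mathbb E\,{\rm Tr}\,\tilde\Delta\gamma''\le q\varepsilon+C\sqrt q$. For $\theta>0$, let $\tilde f=(1+z^{-1}e^{\tilde\Delta/\theta})^{-1}$. Klein's inequality gives

$$
{\rm Tr}\big[(\tilde\Delta-\theta\ln z)\gamma''-\theta s_2(\gamma'')\big]\ge-\theta\,{\rm Tr}\ln(1+ze^{-\tilde\Delta/\theta})+2\theta\|\gamma''-\tilde f\|_2^2. \tag{15}
$$

Take the mean, divide by $q$ and let $q\to\infty$. The trace on the right becomes $\int\ln(1+ze^{-k^2/\theta})\,dk/2\pi$, which proves the second claim. The case $\theta=0$ follows by continuity. ∎

## Energy of a slow flavor twist

We next show that no state twists its flavor more cheaply than the trial state does. The argument borrows from the theory of tagged particles and of nongradient systems [20], but it needs no mixing estimate for the ground state.

**Lemma 5.** *Consider states of fixed atom number with $N\to\infty$, $L/N\to\infty$ and $\langle H\rangle\le L(e_B+C/N^2)$. If $N^2L^{-1}\sum_ec_e\|\nabla\chi\|^2\to D$, then $\limsup\bar h(\lfloor xN\rfloor)\le x^2D/\rho J$.*

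*Proof.* We pass to subsequences freely. Lemma 2 gives $\bar h(1)\le C/N^2$.

*A scalar field.* Let $C_j$ be the cyclic permutation, multiplied by its sign, that moves flavor factor $j$ to the last position $*$. Put $\psi_j=C_j\chi$, so that $\psi_{j+1}-\psi_j=-C_jh_j\chi$. With $r=\lfloor xN\rfloor$, define

$$
Y_a=\psi_{a+r}-\psi_a,\qquad W_j=\frac1r\sum_{a=j-r+1}^{j}Y_a,\qquad g_j=N\,{\rm Re}\langle W_j,\psi_{j+1}-\psi_j\rangle .
$$

Let $A^2$ be the limiting mean of $\|Y_a\|^2$, over $a$ and $\eta$. The $g_j$ are bounded in mean square, vanish when $x_j=x_{j+1}$, and have limiting mean $A^2/x$. The limiting mean of $\|W_j\|^2$ is at most $A^2$. Also $\|W_{j+1}-W_j\|\le4/r$ and $\|\nabla W_j\|\le2\|\nabla\chi\|$.

Let $Q$ antisymmetrize a fixed number $w$ of consecutive positions. For every $l$, the norm $\|(1-Q)\psi_l\|$ is bounded by a constant times the sum of the nearby $\|h_j\chi\|$. It therefore vanishes in mean square.

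For a position $p$ in this window, positivity of the antisymmetrizer of the window together with $*$ gives $Qh_{*p}Q\le1+1/w$. Take $p=a-1$, apply this to $Y_a$, and let $w\to\infty$. The triangle inequality gives

$$
\limsup\bar h(r)\le A^2. \tag{16}
$$

For $j\ne l$ in the window, $QC_jC_l^\dagger Q=-QP_{*p}Q$. So if $\phi=Q\phi$ and $\sum_jb_j=0$,

$$
\Big\|\sum_jb_jC_j^\dagger\phi\Big\|^2=\langle\phi,h_{*p}\phi\rangle\sum_jb_j^2\le(1+1/w)\|\phi\|^2\sum_jb_j^2 .
$$

Consider a hop of atom $i$, and bounded coefficients $a_j$ supported near $i$. Summation by parts, with $b_j=a_{j-1}-a_j$ and $\phi=QW_i$, yields

$$
\sum_ja_j\nabla g_j\le N\|\nabla\chi\|\,\big[(1+1/w)^{1/2}\|W_i\|\,\|b\|+o(1)\big]. \tag{17}
$$

The error is bounded and vanishes in probability.

*Passage to the limit.* View $\eta$ from a random site. By (A), its law converges to some $\nu\in\mathcal G$, and the kinetic and potential energies converge separately.

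The sum of the $g_j$ on a site has a weak limit in $L^2(\nu)$, tested against local functions. Assign it to the last atom on the site, and set $g_j=0$ for the others. Likewise $\|W_j\|^2$ has a weak limit $\lambda$. It is translation invariant, and $\nu(\lambda)\le A^2$.

The weights $c_e=t_e\nu(\eta)R$, with $R=\sqrt{\nu(\eta')/\nu(\eta)}$, are not local. However, the corresponding ratio $R_\Lambda$ of marginals satisfies $\mathbb E[R^2|\eta_\Lambda]\le R_\Lambda^2$. Hence

$$
\mathbb E\big[(R-R_\Lambda)^2\,\mathbf 1_{R_\Lambda\le M}\big]\le2M(\kappa^\Lambda-\kappa)/t .
$$

The same holds for the reversed hop. Because the kinetic energy converges, the right side vanishes as $N\to\infty$ and then $\Lambda\uparrow\mathbb Z$.

Let $a_j(\eta)$ be supported on finitely many configurations of a fixed window, and multiply it by $\mathbf 1_{1/M<R_\Lambda<M}$. Sum Eq. (17) against $c_e$ and use Cauchy–Schwarz. Since $g$ is bounded in $L^2$, we may replace $R$ by $R_\Lambda$, take the weak limit, and restore $R$. Letting $\Lambda$ and $w$ grow, we obtain

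$$
\int dc\sum_ja_j\nabla g_j\le\Big[D\int dc\,\lambda\sum_j(a_{j-1}-a_j)^2\Big]^{1/2}.
$$

By approximation this holds for bounded measurable $a$ with the same finite support, restricted to $1/M<R<M$. Such sets exhaust $c$. The Riesz representation theorem provides square-summable $\omega_j$ with

$$
\nabla g_j=\omega_{j+1}-\omega_j,\qquad\int dc\,\|\omega\|^2/\lambda\le D. \tag{18}
$$

*Construction of a trial function.* On an ergodic component, let $\bar g$ be the mean of $g_j$ per atom. We claim that

$$
\int dc\,\|\omega\|^2\ge\rho J\,\bar g^2. \tag{19}
$$

We may assume $\bar g=1$. With $[\,\cdot\,]_\ell$ denoting truncation to $[-\ell,\ell]$, put

$$
\hat y_j=j+\frac1\ell\sum_{l=1}^{\ell}\Big[\sum_{p=j}^{j+l-1}(1-g_p)\Big]_\ell .
$$

Then $|\nabla\hat y_j|\le|\omega_j|+\ell^{-1}\sum_{l=1}^\ell|\omega_{j+l}|$. The second term tends to zero in $\ell^2$ as $\ell\to\infty$. By the ergodic theorem, the truncation is eventually inactive for each $j$. Dominated convergence gives $\nabla\hat y\to\omega$ in $L^2(c;\ell^2)$.

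For atoms on one site, $|\hat y_{j+1}-\hat y_j|\le3$, and this difference tends to zero almost surely. Let $y_j$ be the average of $\hat y$ over the site of atom $j$. Averaging lowers the sum of squared gradients on sites that the hop does not touch. On the other two sites its effect vanishes, by (C).

Thus $y$ has the form in Eq. (3), with cost at most $\int dc\,\|\omega\|^2+o(1)$. Its function $F$ is bounded but not yet local.

*Localization.* By dominated convergence, we may assume that $F=0$ for $\eta_0>M$. Put $F_\Lambda=\mathbb E[F|\eta_\Lambda]$. By translation invariance, the cost from untouched sites is $\sum_{b\not\ni0}\int dc_b\,\eta_0(\nabla F)^2$, where $c_b$ is the weight on bond $b$. The remaining cost is bounded in terms of $\|F\|_\infty$.

For a hop inside $\Lambda$, let $\pi,\pi'$ be the conditional laws of the exterior before and after it. Put $\alpha=\int\sqrt{\pi\pi'}$. Both laws are within $C\sqrt{1-\alpha}$ of $\sqrt{\pi\pi'}/\alpha$ in total variation. Hence

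$$
\int dc_b\,\eta_0(\nabla F_\Lambda)^2\le2\int dc_b\,\eta_0(\nabla F)^2+CM\|F\|_\infty^2(\kappa_b^\Lambda-\kappa).
$$

Bonds outside $\Lambda$ cost nothing, and the two boundary bonds cost $O(1)$. By Eq. (7), the cost of $F_\Lambda$ is bounded uniformly in $\Lambda$.

Martingale convergence now implies that the gradients converge weakly. By Mazur's lemma, convex combinations of them converge strongly. These come from bounded local functions, which proves Eq. (19).

Finally, average over ergodic components. Equations (18) and (19) give

$$
A^2/x=\nu(\bar g)\le\nu(\bar g^2/\lambda)^{1/2}\,\nu(\lambda)^{1/2}\le(D/\rho J)^{1/2}A .
$$

Together with Eq. (16), this proves the lemma. ∎

## Lower bound and the trap

Take the Gibbs state at $T=\tau/N^2$ in its dominant sector of atom number. Choose $L=L(N)$ so large that finite-size errors are $o(N^{-2})$. The entropy $S$ is at most the sum of the charge and flavor entropies.

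Put $X=N^2(\langle H\rangle/L-e_B)$. The upper bound gives $X\le C+\tau S/L$. Comparison with the bosons at a fixed temperature, and at a larger chemical potential, bounds both the charge entropy and $n$ by $CL(1+X/N^2)$. The flavor entropy is at most $n\ln N$. Hence $X\le C\ln N$ and $n\le CL$.

Lemma 2 and the first part of Lemma 4 improve this to $X\le C[1+\ln_+(X/c_0)]$. Therefore

$$
X+S/L\le C\big[1+|\ln(\mu+2t)|\big], \tag{20}
$$

uniformly for bounded $\mu>-2t$ and bounded $\tau$.

Lemma 1 now shows that the charge entropy is $o(L)$. Equation (6) gives $\liminf X\ge D$, and Lemma 5 allows $\varepsilon=D/\rho J$ in Lemma 4. Consequently,

$$
\liminf N^2(\Omega_N-e_B)\ge\rho J\big(\varepsilon-\tfrac\tau J\limsup s\big)\ge\rho J\,\varphi(\tau/J).
$$

This completes the proof of the theorem. ∎

Equation (5) requires taking the limit under the trap integrals. Equation (20) and concavity in $T$ bound the entropy density by an integrable logarithm at the edge of the cloud. For $\mu<-2t$, dropping the repulsion gives $0\le-N^2\Omega_N\le Ce^{-|\mu+2t|/T}$, which controls both entropy and density there. Dominated convergence applies. The right side of Eq. (5) increases continuously from $0$ to $\infty$ with $\tau_f$, so it determines the limit of $N^2T_f$.

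## Correlations

The proof also answers question (ii). For $\tau>0$ the two bounds coincide, so the last term in Eq. (15) has mean $o(q)$. Hence $\mathbb E\|\gamma'-\tilde f\|_2=o(\sqrt q)$.

The entries of $q\gamma'$ are the overlaps $\langle u_A,u_{A'}\rangle$. Their mean squared moduli equal the limit of $-\langle P_{ij}\rangle$ up to $O(q^{-2})$. Away from the ends of the segment, the entries of $q\tilde f$ tend to the Fourier transform of $f_\theta$. This gives convergence on average over separations, and Eq. (11) makes it pointwise. Averaged over $i$,

$$
\lim_{N\to\infty}\langle P_{i,i+\lfloor xN\rfloor}\rangle=-\Big[\int\frac{dk}{2\pi}f_\theta(k)\,e^{ikx}\Big]^2,\qquad\theta=\sigma^{-1}(s). \tag{21}
$$

With distance counted in atoms, this profile depends only on the local entropy per atom. It is independent of $U$ and of the filling. As $s\to0$ it becomes $-(\sin\pi x/\pi x)^2$, which contains the $2k_F$ oscillation with a period of $N$ atoms.

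Raising $N$ at fixed entropy thus lengthens the correlations in proportion to $N$, but leaves the number of visible periods unchanged. Seeing more periods requires a lower entropy.

## Summary

We have proved that, for any repulsion, the SU($N$) Hubbard chain at temperatures of order $N^{-2}$ behaves as a bosonic ground state carrying an ideal flavor Fermi gas of stiffness $J$. This turns the cooling found numerically in Ref. [4] into the asymptotically exact loading curve of Eq. (5) and the correlation profile of Eq. (21).

The proof gives no rate of convergence, so it does not establish a decrease at each step in $N\le10$. At intermediate coupling, $J$ is given by Eq. (3) rather than in closed form. Its evaluation involves only spinless bosons and serves for all entropies.
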